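\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}

\begin{document}

\title[Appleton's non-collapsed steady solitons]{A short construction of Appleton's non-collapsed steady Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Appleton's theorem that a complex line bundle of sufficiently large degree over a positive K\"ahler--Einstein manifold carries a non-collapsed steady gradient Ricci soliton. We work in a radial coordinate that is harmonic for the drift Laplacian. In this coordinate the equations to be solved contain no first derivatives, and the global analysis reduces to convexity, two first integrals and L'H\^opital's rule.
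\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we give a short construction of the non-collapsed steady solitons that Appleton \cite{App17} found on complex line bundles. By a steady gradient Ricci soliton we mean a complete Riemannian manifold $(M,g)$ with a smooth function $f$ such that
\begin{equation}\label{soliton}
\Ric+\nabla^2 f=0 .
\end{equation}
For Appleton's metrics \eqref{soliton} is a system of ordinary differential equations, and the soliton is picked out by shooting. We keep the shooting but change the radial variable. Each unknown then becomes convex or concave in the region that matters, and this replaces most of the original analysis.

\subsection{Some background on non-collapsed solitons}
Steady solitons are candidate models for singularities of the Ricci flow. By Perelman's work \cite{Per02}, a model for a finite-time singularity on a closed manifold has the following property.

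\begin{definition}
A Riemannian manifold $M$ is \emph{non-collapsed} if there is a $\kappa>0$ such that every ball $B(x,\rho)$ on which $|\Rm|\le\rho^{-2}$ has volume at least $\kappa\rho^{\dim M}$.
\end{definition}

The classical non-collapsed example is the Bryant soliton \cite{Bry05}. On line bundles, families of non-K\"ahler steady solitons were constructed by Stolarski \cite{Sto15}, Wink \cite{Win17a,Win17b} and Appleton \cite{App17}, and it was Appleton who found the non-collapsed members. His argument has since been adapted to other bases by Chi \cite{Chi24} and McGinley \cite{McG25}. Uniqueness within his ansatz was recently proved by Ribeiro and Tran \cite{RT26} in dimension four, and by Deng and Wang \cite{DW26} and Law \cite{Law26} in general. The last two papers quote existence from \cite{App17}, whose proof is the simplest previous one that we know in the general case.

\subsection{Steady solitons on line bundles over K\"ahler--Einstein manifolds}
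Let $(\hat M,J,\hat g)$ be a compact connected K\"ahler--Einstein manifold of complex dimension $n\ge1$, with K\"ahler form $\omega$ and $\Ric_{\hat g}=(2n+2)\hat g$. Write $c_1(\hat M)=p\sigma$, where $p$ is a positive integer and $\sigma$ is an indivisible integral class. Let $L_k$ be the total space of the Hermitian line bundle with first Chern class $k\sigma$, let $P$ be its unit circle bundle, and put
\[
\alpha=(n+1)\frac kp .
\]
Since $2\pi k\sigma=2\alpha[\omega]$, there is a connection form $\eta$ on $P$ with integral $2\pi$ over the fibres and $d\eta=-2\alpha\omega$. Set $\theta=\eta/\alpha$. Away from the zero section we consider
\begin{equation}\label{metric}
g=ds^2+a(s)^2\theta^2+b(s)^2\hat g,\qquad f=f(s),
\end{equation}
where $s$ is the distance from the zero section. We prove the following result, which is \cite[Theorem 1.5]{App17}.

\begin{thm}[Appleton]\label{main}
If $k>p$, then $L_k$ carries a complete non-collapsed steady gradient Ricci soliton of the form \eqref{metric}, with
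\[
a\sim b\sim C\sqrt s\quad\text{as }s\to\infty
\]
for some $C>0$. It is neither Einstein nor K\"ahler.
\end{thm}

For $\hat M=\mathbb CP^n$ we have $p=n+1$, and $L_k$ is diffeomorphic to $O(-k)$. The theorem then gives $U(n+1)$-invariant solitons on $O(-k)$ for $k\ge n+2$, with the asymptotics of a $\mathbb Z_k$-quotient of the Bryant soliton. The four-dimensional examples are the case $n=1$, $k\geq3$.

\subsection{Comparison with the original proof}
The shooting scheme, the ratio $Q=a/b$ and the maximum principle for $Q$ are Appleton's. The simplifications are as follows.
\begin{enumerate}
\item Local existence at the zero section takes one contraction. It replaces the Briot--Bouquet theorem for systems in \cite[Appendix B]{App17}.
\item For a large value of the parameter, the range of the new coordinate ends before $Q$ can reach $1$. This replaces the estimates on the potential in \cite[Section 5]{App17}.
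\item At the Ricci-flat end of the parameter range, one first integral is used in place of the explicit solution.
\item We shoot on the condition $Q\le1$ instead of on completeness. The critical solution then has monotone $Q$, and its asymptotics follow from L'H\^opital's rule. The phase-plane arguments, the classification of limits and the blow-up analysis of \cite[Section 6]{App17} are not needed.
\end{enumerate}
We also write out the proof of non-collapsing. The only geometric result we quote is the classical formula for the Ricci tensor of \eqref{metric}.

The coordinate we use is a weighted form of the harmonic gauge, familiar from Toda-type reductions in mathematical physics; see for instance \cite{IK99}. The reading of the radial soliton equation as a zero-energy condition is developed in \cite{BDW14}. The monotonicity of the weighted mean curvature is standard \cite{BDW15,Win17a}. The first integral in Lemma \ref{flat} is implicit in the work of Page and Pope \cite{PP87}.

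\section{The soliton equations in a harmonic coordinate}

Put
\begin{gather*}
Q=\frac ab,\qquad W=e^{-f}ab^{2n},\\
u=\log a,\qquad v=\log b,\qquad q=\log Q=u-v,\qquad w=\log W=u+2nv-f,
\end{gather*}
and define $t$ by $ds=W\,dt$. Primes denote derivatives in $s$ and dots derivatives in $t$. For any radial function $\phi$,
\begin{equation}\label{gauge}
\ddot\phi=W(W\phi')'=W^2(\phi''+w'\phi').
\end{equation}
The last bracket is the drift Laplacian $\Delta\phi-\langle\nabla f,\nabla\phi\rangle$, so $t$ is harmonic for this operator.

For a parameter $\lambda\ge0$ we study the system
\begin{align}
\ddot u&=2nQ^2\,W^2b^{-2},\label{ueq}\\
\ddot v&=2(n+1-Q^2)\,W^2b^{-2},\label{veq}\\
\ddot f&=-\lambda W^2,\label{feq}
\end{align}
in the unknowns $(u,v,f)$. Taking linear combinations gives
\begin{align}
\ddot q&=(2n+2)(Q^2-1)\,W^2b^{-2},\label{qeq}\\
\ddot w&=\lambda W^2+2n(2n+2-Q^2)\,W^2b^{-2}.\label{weq}
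\end{align}
As shown in Appendix A, the soliton equation \eqref{soliton} is equivalent to \eqref{ueq}, \eqref{veq} and the constraint
\begin{equation}\label{constraint}
\ddot w=\dot w^2-\dot u^2-2n\dot v^2,\qquad\text{that is,}\qquad w''=-(u')^2-2n(v')^2 .
\end{equation}

The zero section will lie at $t=-\infty$. There we require
\begin{equation}\label{bc}
(u-t-\log\alpha,\ v,\ f-\log\alpha)=U(e^{2t})
\end{equation}
for a map $U$ that is analytic near $0$ and has $U(0)=0$. In particular, as $t\to-\infty$,
\begin{equation}\label{limits}
a\sim Q\sim\alpha e^t,\quad W\sim e^t,\quad b\to1,\quad \dot u,\dot q,\dot w\to1,\quad \dot v,\dot f,\ddot w\to0 .
\end{equation}
We take $s=\int_{-\infty}^tW\,dt$ and identify $r=e^t$ with the fibre norm on $L_k$. The following local statement is proved in Appendix B.

\begin{thm}\label{local}
For each $\lambda\in[0,9\alpha^2]$ there is a solution of \eqref{ueq}--\eqref{feq} and \eqref{bc}, defined on a maximal interval $(-\infty,T)$ with $T=T(\lambda)\le\infty$, such that:
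\begin{enumerate}
\item for each $t_0$, the set of $\lambda$ with $T(\lambda)>t_0$ is relatively open, and on it the values of the solution and its first derivatives at $t_0$ are continuous in $\lambda$;
\item $g$ and $f$ extend to a smooth metric and a smooth function on the disc bundle $M=\{r<e^T\}$, which is diffeomorphic to $L_k$.
\end{enumerate}
\end{thm}

From now on we consider only these solutions, and ``everywhere'' means on $(-\infty,T)$.

\begin{lem}\label{energy}
Each solution satisfies \eqref{constraint}. Hence \eqref{soliton} holds on $M$.
\end{lem}

\begin{proof}
Equation \eqref{weq} reads
\[
\ddot w=\lambda e^{2w}+4n(n+1)e^{2w-2v}-2ne^{2w+2u-4v}.
\]
Differentiating and using \eqref{ueq} and \eqref{veq}, we get $\dddot w=2\dot w\ddot w-2\dot u\ddot u-4n\dot v\ddot v$. Thus $\ddot w-\dot w^2+\dot u^2+2n\dot v^2$ is constant, and by \eqref{limits} the constant is zero. This gives \eqref{soliton} away from the zero section, and by continuity on all of $M$.
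\end{proof}

\section{Monotonicity properties of $a$, $b$, $f$ and $Q$}

The first lemma is Appleton's maximum principle.

\begin{lem}\label{turn}
If $\dot q<0$ somewhere, then $Q\le1$ everywhere.
\end{lem}

\begin{proof}
By \eqref{qeq}, $\ddot q$ has the sign of $q$. Suppose $\dot q(t_0)<0$. Since $q\to-\infty$ as $t\to-\infty$, the maximum of $q$ on $(-\infty,t_0]$ is attained at an interior point, and it exceeds $q(t_0)$. At that point $\ddot q\le0$, so $q\le0$. Hence $q\le0$ up to $t_0$, and $q(t_0)<0$. Beyond $t_0$ the function $q$ is concave for as long as it is negative, so it keeps decreasing and stays negative.
\end{proof}

\begin{lem}\label{mono}
On any interval $(-\infty,t_1]$ on which $Q\le1$, the following hold.
\begin{enumerate}
\item $\dot u,\dot v,\dot w>0$ and $b\geq1$. Also $\dot f\le0$, strictly if $\lambda>0$.
\item $\dot q\le1$, $Q\le\alpha e^t$ and $W\ge e^t$.
\item $w'\ge\sqrt\lambda$.
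\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{ueq}--\eqref{weq} we have $\ddot u,\ddot v,\ddot w>0$, $\ddot q\le 0$ and $\ddot f=-\lambda W^2$. Integrating from $-\infty$ with the help of \eqref{limits} gives (1) and (2). For (3), equations \eqref{constraint} and \eqref{weq} give $\dot w^2\ge\ddot w\ge\lambda W^2$, and $w'=\dot w/W$.
\end{proof}

\section{Existence of complete solitons}

We show that the bound $Q\le1$ implies completeness, and that it holds at the top of the parameter range.

\begin{lem}\label{complete}
If $Q\le1$ everywhere, then $W\to\infty$ and $s\to\infty$ as $t\to T$, and $(M,g)$ is complete.
\end{lem}

\begin{proof}
By Lemma \ref{mono}, $W$ is increasing and $W\geq e^t$. If $W$ were bounded, then $T$ would be finite and the right-hand sides of \eqref{ueq}--\eqref{feq} would be bounded, since $Q\le1\le b$. The solution would then continue past $T$. Hence $W\to\infty$.

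By \eqref{constraint}, $w$ is a concave function of $s$, so it cannot tend to $+\infty$ at a finite value of $s$. Thus $s\to\infty$. The distance $s$ from the compact zero section is therefore proper, and $g$ is complete.
\end{proof}

\begin{lem}\label{large}
If $\lambda=9\alpha^2$, then $Q<1$ everywhere.
\end{lem}

\begin{proof}
Suppose that $Q$ first equals $1$ at $t_1$, and apply Lemma \ref{mono} on $(-\infty,t_1]$. Define $t_0$ by $e^{-t_0}=3\alpha$. From $1\le\alpha e^{t_1}$ we get $t_1\geq t_0+\log3>t_0+1$. On the other hand,
\[
\frac1{W(t_0)}\le e^{-t_0}=3\alpha,\qquad \frac{d}{dt}\frac1W=-w'\le-3\alpha .
\]
So $1/W(t_0+1)\le0$, which is absurd.
\end{proof}

\section{Asymptotics}

Only solutions with monotone $Q$ need to be analysed.

\begin{thm}\label{asymp}
Suppose that $\lambda>0$, and that $Q\le1$ and $\dot q\ge0$ everywhere. Then, as $s\to\infty$,
\[
Q\to1,\qquad f'\to-\sqrt\lambda,\qquad bb'\to\frac{2n}{\sqrt\lambda}.
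\]
In particular $a\sim b\sim C\sqrt s$ with $C^2=4n/\sqrt\lambda$.
\end{thm}

\begin{proof}
By Lemma \ref{complete}, $s$ ranges over $(0,\infty)$ and $W\to\infty$. Since $\dot q$ starts at $1$ and stays nonnegative, integrating \eqref{qeq} gives
\[
(2n+2)\int_0^\infty(1-Q^2)\,Wb^{-2}\,ds\le1 .
\]
Both $Q$ and $Wb^{-2}=e^{-f}Qb^{2n-1}$ are positive and nondecreasing, so $Q\to1$. Moreover $0\le q'=\dot q/W\le1/W\to0$.

By \eqref{constraint} and Lemma \ref{mono}, $w'$ decreases to a limit $\xi>0$, and $b$ increases to a limit $b_\infty\le\infty$. By \eqref{gauge}, equations \eqref{veq} and \eqref{feq} read
\[
(Wv')'=2(n+1-Q^2)\,Wb^{-2},\qquad (Wf')'=-\lambda W .
\]
L'H\^opital's rule with denominator $W$ therefore gives
\[
v'=\frac{Wv'}{W}\longrightarrow\frac{2n}{\xi\, b_\infty^{2}},\qquad
f'=\frac{Wf'}{W}\longrightarrow-\frac\lambda\xi .
\]
If $b_\infty$ were finite, the first limit would be positive and $v=\log b$ would be unbounded. Hence $b_\infty=\infty$ and $v'\to0$. Passing to the limit in $w'=q'+(2n+1)v'-f'$ gives $\xi=\lambda/\xi$, so $\xi=\sqrt\lambda$.

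Finally, $Wb^{-2}$ has logarithmic derivative $w'-2v'\to\sqrt\lambda$, so it tends to infinity. L'H\^opital's rule now gives
\[
\lim_{s\to\infty} bb'=\lim_{s\to\infty}\frac{Wv'}{Wb^{-2}}=\lim_{s\to\infty}\frac{2(n+1-Q^2)}{w'-2v'}=\frac{2n}{\sqrt\lambda}.\qedhere
\]
\end{proof}

\begin{cor}\label{noncollapsed}
Under the hypotheses of Theorem \ref{asymp}, $(M,g)$ is non-collapsed, and it is neither Einstein nor K\"ahler.
\end{cor}

\begin{proof}
By \eqref{soliton}, the eigenvalues of $\Ric$ are $-f''$, $-f'a'/a$ and, $2n$ times, $-f'b'/b$. The last is positive for $s>0$, and $b^2$ times it tends to $2n$. Hence $g$ is not Einstein, and there is a $c>0$ such that
\begin{equation}\label{lower}
|\Rm|\ge (cb)^{-2}\qquad\text{on }\{s\ge1\}.
\end{equation}
If $g$ were K\"ahler, every eigenvalue would have even multiplicity. This would force $f''=f'a'/a$, so $f'/a$ would be constant. That is impossible, since $f'\to-\sqrt\lambda$ and $a\to\infty$.

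For non-collapsing we use the elementary fact that balls of bounded radius, centred in a fixed compact set, have volume ratios bounded below. Suppose $|\Rm|\le\rho^{-2}$ on $B(x,\rho)$, and let $s_0=s(x)$.

If $s_0\le1$, then either $\rho\le1$ or the ball meets $\{s=1\}$, in which case $\rho\le cb(1)$ by \eqref{lower}. So $\rho$ is bounded and the fact applies.

If $s_0>1$, write $x=(s_0,y)$ with $y\in P$, and put $b_0=b(s_0)$. Then $\rho\le cb_0$ by \eqref{lower}. Let $h=\theta^2+\hat g$, a fixed metric on the compact manifold $P$. Since $a\le b$, moving first within $\{s=s_0\}$ and then radially shows that
\[
B(x,\rho)\supset[s_0,s_0+\rho/2]\times B_h\bigl(y,\rho/(2b_0)\bigr).
\]
This $h$-ball has radius at most $c/2$, so its $h$-volume is at least $c_1(\rho/b_0)^{2n+1}$ for a fixed $c_1>0$. For $s\ge s_0$ the volume density $ab^{2n}=Qb^{2n+1}$ is at least $Q|_{s=1}\,b_0^{2n+1}$. Therefore
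\[
\operatorname{Vol}B(x,\rho)\ge\tfrac12c_1\,Q|_{s=1}\,\rho^{2n+2}.\qedhere
\]
\end{proof}

\section{Existence of non-collapsed solitons}

It remains to find a parameter to which Theorem \ref{asymp} applies. The next lemma is the only place where $k>p$ is used.

\begin{lem}\label{flat}
If $k>p$ and $\lambda=0$, then $Q>1$ somewhere.
\end{lem}

\begin{proof}
Here $f$ is constant, so $g$ is Ricci-flat. By the formulas \eqref{ricci},
\[
\left(\frac{(b')^2}{a^2}-\frac1{b^2}\right)'
=\frac{2bb'}{a^2}\left(\frac{b''}b-\frac{a'b'}{ab}+\frac{a^2}{b^4}\right)
=\frac{bb'}{na^2}\,(R_{11}-R_{00})=0 .
\]
As $t\to-\infty$, \eqref{veq} and \eqref{limits} give $\dot v\sim(n+1)e^{2t}$ and $aW\sim\alpha e^{2t}$. Hence $b'/a=b\dot v/(aW)\to(n+1)/\alpha=p/k$, and so
\[
\frac1{b^2}=\frac{(b')^2}{a^2}+1-\frac{p^2}{k^2}\ \ge\ 1-\frac{p^2}{k^2}>0 .
\]
Thus $b$ is bounded. If $Q\le1$ held everywhere, then $W=e^{-f}Qb^{2n+1}$ would be bounded too, contrary to Lemma \ref{complete}.
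\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal A$ be the set of $\lambda\in[0,9\alpha^2]$ for which $Q\le1$ everywhere. It is closed by Theorem \ref{local}(1). It contains $9\alpha^2$ by Lemma \ref{large}, and it does not contain $0$ by Lemma \ref{flat}. So it has a least element $\lambda_*>0$.

Suppose the solution with parameter $\lambda_*$ had $\dot q(t_0)<0$ for some $t_0$. The same would then hold for slightly smaller $\lambda$, and these would lie in $\mathcal A$ by Lemma \ref{turn}. This contradicts minimality, so $\dot q\ge0$ everywhere.

By Theorem \ref{local}(2) and Lemmas \ref{energy} and \ref{complete}, this solution is a complete steady gradient Ricci soliton on $M\cong L_k$. Theorem \ref{asymp} and Corollary \ref{noncollapsed} give the remaining assertions.
\end{proof}

\appendix
\section{The Ricci tensor}

Take an orthonormal frame with $e_0=\partial_s$, with $e_1$ tangent to the circle fibres, and with $e_i$ horizontal for $2\le i\le 2n+1$. When $d\theta=\pm2\omega$ and $\Ric_{\hat g}=(2n+2)\hat g$, the Ricci tensor of \eqref{metric} is diagonal in this frame \cite{BB82,PP87}, with
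\begin{equation}\label{ricci}
\begin{aligned}
R_{00}&=-\frac{a''}a-2n\frac{b''}b,\\
R_{11}&=-\frac{a''}a-2n\frac{a'b'}{ab}+2n\frac{a^2}{b^4},\\
R_{ii}&=-\frac{b''}b-\frac{a'b'}{ab}-(2n-1)\frac{(b')^2}{b^2}+\frac{2n+2}{b^2}-2\frac{a^2}{b^4}.
\end{aligned}
\end{equation}
The Hessian of $f$ is also diagonal, with entries $f''$, $u'f'$ and $v'f'$. So the entries of $E=\Ric+\nabla^2f$ are
\begin{align*}
E_{00}&=-w''-(u')^2-2n(v')^2,\\
E_{11}&=-u''-w'u'+2nQ^2b^{-2},\\
E_{ii}&=-v''-w'v'+2(n+1-Q^2)b^{-2}.
\end{align*}
By \eqref{gauge}, their vanishing is equivalent to \eqref{constraint}, \eqref{ueq} and \eqref{veq} respectively.

\section{Solutions near the zero section}

\begin{proof}[Proof of Theorem \ref{local}]
Put $z=e^{2t}$ and $U=(U_1,U_2,U_3)$. Under the substitution \eqref{bc},
\[
W^2=z\,e^{2U_1+4nU_2-2U_3},\qquad Q^2=\alpha^2z\,e^{2U_1-2U_2},\qquad b=e^{U_2}.
\]
Hence \eqref{ueq}--\eqref{feq} take the form
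\begin{equation}\label{fuchs}
4(z\partial_z)^2U=zF(U,z,\lambda),
\end{equation}
where $F$ is entire with real Taylor coefficients. Since $\int_0^1\tau^j\log(1/\tau)\,d\tau=(j+1)^{-2}$, comparing Taylor coefficients shows that a holomorphic fixed point of
\[
\Phi(U)(z)=\frac z4\int_0^1F\bigl(U(\tau z),\tau z,\lambda\bigr)\log\frac1\tau\,d\tau
\]
solves \eqref{fuchs} with $U(0)=0$.

Let $K\geq1$ bound $F$ and its derivative in $U$ for $|U|\le1$, $|z|\le1$ and $\lambda\in[0,9\alpha^2]$. Consider the holomorphic maps $U$ on $\{|z|<1/K\}$ that are real on the real axis and satisfy $|U|\le1$. They form a complete metric space in the supremum norm, and $\Phi$ maps this space to itself with Lipschitz constant at most $1/4$. So there is a fixed point, and it depends continuously on $\lambda$. By Cauchy's estimates, so does its derivative at interior points. For finite $t$ the system is regular, so the standard continuation and continuous dependence theorems give (1).

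For (2), note that $A=(a/(\alpha r))^2$, $B=(W/r)^2$, $b$ and $f$ are smooth functions of $z=r^2$, with $A=B=b=1$ at $z=0$. Since $ds=W\,dr/r$,
\[
g=A\,(dr^2+r^2\eta^2)+\frac{B-A}{r^2}\,(r\,dr)^2+b^2\hat g .
\]
Here $dr^2+r^2\eta^2$ is the Euclidean fibre metric, extended by zero on horizontal vectors, and $r\,dr=\frac12d(r^2)$. Both are smooth on $L_k$, and $(B-A)/r^2$ is smooth as well. Thus $g$ and $f$ are smooth across the zero section, and $g$ is positive definite there.
\end{proof}

\end{document}
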